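\documentclass[aps,twocolumn,nofootinbib,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ev}[1]{\langle #1\rangle}

\begin{document}

\title{In-medium charge radii of pseudoscalar mesons from the quark model\\ with an arbitrary wave function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically how nuclear matter changes the electromagnetic form factors (EMFFs) of pseudoscalar mesons in the light-front quark model.
The growth of their charge radii with density has been found numerically for a Gaussian wave function of fixed width.
We prove it for $\pi^\pm$ and for the charged and neutral $K$, $D$, and $B$ mesons with any radial wave function, as long as the light-quark mass $m_q^*$ decreases and stays positive.
The width may be fixed or redetermined variationally at each density, and the fixed-width radii are lower bounds on the variational ones.
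At fixed wave function, the response of the heavy-quark sector is less than $m_q^*/m_Q$ times that of the light-quark sector, and this constant is optimal.
For the Gaussian pion we obtain the radius in closed form. Relaxing the width raises it from $0.897$ to $0.983$ fm$^2$ at saturation density.
We also show that a uniform vector potential cannot split the $K^+$ and $K^-$ radii, that all these radii diverge as $m_q^*\to0$, and that the medium suppression of the Gaussian pion EMFF turns into an enhancement at large $Q^2$.
\end{abstract}

\maketitle

%================================================================
\section{Introduction}
%================================================================

A hadron in nuclear matter need not have the structure that it has in free space~\cite{Hayano}.
In the quark-meson coupling (QMC) model~\cite{Guichon,Saito}, the change comes from two mean fields acting on the light quarks. A scalar field lowers their mass, and a vector field shifts their energy.
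The spacelike electromagnetic form factors (EMFFs) and charge radii measure how the bound state responds.

The in-medium pion and kaon EMFFs have been computed with light-front Bethe--Salpeter amplitudes~\cite{deMelo,Yabusaki} and in the Nambu--Jona-Lasinio (NJL) model~\cite{Gifari}, and the $K^*$ has been treated recently~\cite{HMT}.
The study closest to ours is that of Arifi, Hutauruk, and Tsushima~\cite{AHT}, who combined the QMC model with the light-front quark model (LFQM) of Choi and Ji~\cite{ChoiJi}.
They found that the absolute charge radii of the $\pi$, $K$, $D$, and $B$ mesons grow up to $1.5$ times the saturation density $\rho_0$, and that the heavy-quark sector hardly changes.
They also reported a splitting of the $K^+$ and $K^-$ radii by the vector potential.

These findings are numerical, and they rest on a Gaussian wave function whose width $\beta$ keeps its free-space value.
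A fixed width is also used in later work on the $\rho$ meson~\cite{Gautam}.
The dependence on the wave function has been examined for the in-medium distribution amplitudes and parton distributions, by comparing Gaussian and power-law forms~\cite{Ridwan}.
In free space, the sensitivity of the radius to the quark mass and to the Melosh rotation has long been known~\cite{CCP,Cardarelli}, and light-front integrals for the radii are given in Ref.~\cite{Hwang}.
To our knowledge, however, even the sign of the medium effect has not been established independently of the wave function.

In this work, we reduce the radius to a one-dimensional quadratic form in the radial wave function and prove two inequalities for it, Eqs.~\eqref{eq:mass} and \eqref{eq:width}.
They give our main result, Eq.~\eqref{eq:main}: all seven radii studied in Ref.~\cite{AHT} grow with density for every radial profile, with a fixed or a variational width.
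The same analysis gives an optimal bound on the heavy-quark response.
We also correct the treatment of the vector potential in Ref.~\cite{AHT}.
All proofs are analytic, and our few numerical values are hand evaluations of the formulas below.

Section~\ref{sec:model} specifies the model.
In Sec.~\ref{sec:emff}, we derive the radius formula and the two inequalities.
Section~\ref{sec:res} applies them to mesons in symmetric nuclear matter, and Sec.~\ref{sec:sum} summarizes the results and their limits.

%================================================================
\section{Model description}\label{sec:model}
%================================================================

We first set up the LFQM for a general wave function and then state what we need from the QMC model.

\subsection{Light-front quark model}

We label the light ($u$ or $d$) constituent by $1$ and its partner by $2$, with $0<m_1\le m_2$.
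For a relative momentum $\bm k=(\bm k_\perp,k_z)$, we define
\begin{gather}
E_i=\sqrt{m_i^2+k^2},\quad M_0=E_1+E_2,\quad \varepsilon=\frac{E_1E_2}{M_0},\nonumber\\
x=\frac{E_1+k_z}{M_0},\quad \bar x=1-x,\quad \frac{\partial k_z}{\partial x}=\frac{\varepsilon}{x\bar x}.
\end{gather}
Then $M_0^2=(\bm k_\perp^2+m_1^2)/x+(\bm k_\perp^2+m_2^2)/\bar x$.
The overlap of two Melosh-rotated spin singlets is the scalar product of two unit vectors~\cite{ChoiJi}. We can therefore represent the light-front wave function (LFWF) by
\begin{equation}
\bm\psi(x,\bm k_\perp)=\sqrt{\frac{\varepsilon}{x\bar x}}\,\phi(k)\,\bm u,\qquad
\bm u=\frac{(\bm k_\perp,\mathcal A)}{\sqrt{\bm k_\perp^2+\mathcal A^2}},
\label{eq:lfwf}
\end{equation}
where $\mathcal A=\bar xm_1+xm_2$ and $\int\dd^3k\,\phi^2=1$.

The real function $\phi$ is arbitrary, except that we require $\int\dd^3k\,\ln(2+k/m_1)\,\phi'^2<\infty$ so that the radius is finite.
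Any profile $\hat\phi$ of this kind generates a family with width $\beta$,
\begin{equation}
\phi(k)=\beta^{-3/2}\hat\phi(k/\beta).
\label{eq:family}
\end{equation}
Reference~\cite{AHT} uses $\hat\phi(p)=\pi^{-3/4}e^{-p^2/2}$. The power-law form of Ref.~\cite{Ridwan} and profiles with nodes are also included.

In the LFQM of Ref.~\cite{ChoiJi}, the width minimizes
\begin{equation}
\mathcal E(\beta)=\ev{E_1+E_2+V_0},
\label{eq:var}
\end{equation}
where $V_0=a+br-4\alpha_s/(3r)$. The hyperfine interaction is added afterwards as a perturbation.
Our general results allow any $V_0$ that is independent of the quark masses and for which a minimum exists.

\subsection{Quark-meson coupling model}

In uniform symmetric nuclear matter, the light-quark field obeys~\cite{Saito}
\begin{equation}
\left(i\gamma^\mu\partial_\mu-m_q^*-\gamma^0V_{q\omega}\right)q=0,\qquad m_q^*=m_q-V_{q\sigma},
\label{eq:dirac}
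\end{equation}
with constant potentials $V_{q\sigma}$ and $V_{q\omega}$.
The quarks $Q=s,c,b$ do not couple to the mean fields.
Thus $m_1=m_2=m_q^*$ for the pion, while $m_1=m_q^*$ and $m_2=m_Q$ for the other mesons.

We assume only that $m_q^*$ is positive and strictly decreasing over the range of densities $\rho$ considered.
This holds for the QMC solution used in Ref.~\cite{AHT}. Any other mean-field model with this property can be used instead.

%================================================================
\section{Electromagnetic form factors}\label{sec:emff}
%================================================================

We begin with an exact formula for the radius at given quark masses. We then determine how it responds to the vector potential, the scalar potential, and the width.

\subsection{EMFFs in free space}

In the impulse approximation with $q^+=0$, the EMFF is $F_M=e_1F_1+e_2F_2$, where $e_i$ are the constituent charges and~\cite{ChoiJi}
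\begin{equation}
F_1(Q^2)=\int\dd x\,\dd^2\bm k_\perp\,\bm\psi(x,\bm k_\perp)\cdot\bm\psi(x,\bm k_\perp+\bar x\bm q_\perp).
\label{eq:ff}
\end{equation}
Here $Q^2=\bm q_\perp^2$, and $F_2$ follows from $m_1\leftrightarrow m_2$.
We write $R_i=-6F_i'(0)$, so that $\ev{r_M^2}=e_1R_1+e_2R_2$.
In impact-parameter space, $F_1$ is the expectation value of $J_0(\bar xb_\perp Q)$. Its slope is therefore
\begin{equation}
R_1=\frac32\int\dd x\,\dd^2\bm k_\perp\,\bar x^2\,|\nabla_\perp\bm\psi|^2 .
\end{equation}
Since $\bm u\cdot\nabla_\perp\bm u=0$, this separates into an orbital and a spin term,
\begin{equation}
R_1=\frac32\int\dd^3k\,\bar x^2\left[\frac{|\nabla_\perp(\sqrt\varepsilon\phi)|^2}{\varepsilon}+\phi^2|\nabla_\perp\bm u|^2\right],
\label{eq:split}
\end{equation}
where the gradients are taken at fixed $x$.

The angular integral can be done exactly. We introduce
\begin{gather}
v_i=\frac{k}{E_i}=\tanh\eta_i=\sin\alpha_i,\qquad \gamma_i=\frac{E_i}{m_i},\nonumber\\
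h_i=\frac{\eta_i-v_i}{v_i^3},\qquad \zeta_i=1-\frac{2\eta_i}{\sinh2\eta_i},\nonumber\\
\tau=\tan\frac{\alpha_1-\alpha_2}{2}=\frac{v_1-v_2}{\cos\alpha_1+\cos\alpha_2},\nonumber\\
\nu=v_1^2-v_1v_2+v_2^2,\qquad \chi=2k\phi'+\nu\phi,
\label{eq:defs}
\end{gather}
and the spectator energy fractions $y_1=E_2/M_0$ and $y_2=E_1/M_0$.
With $xM_0=E_1+k_z$, the averages over the direction of $\bm k$ are
\begin{equation}
\overline{x^{-1}}=\frac{M_0\eta_1}{k},\quad
\overline{x^{-2}}=\frac{M_0^2}{m_1^2},\quad
\overline{\bm k_\perp^2/x^2}=2M_0^2v_1^2h_1 .
\label{eq:avg}
\end{equation}

For the orbital term, we use $\nabla_\perp k=\varepsilon\bm k_\perp/(x\bar xkM_0)$ and $k\varepsilon'/\varepsilon=\nu$.
The term equals $\varepsilon^2\bm k_\perp^2\chi^2/(4k^4x^2M_0^2)$, and its average is $y_1^2h_1\chi^2/(2k^2)$.

For the spin term, let $\delta=m_2-m_1$ and
\begin{align}
L=\tfrac12(M_0^2-\delta^2)&=E_1M_0+m_1\delta\nonumber\\
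&=E_1E_2+k^2+m_1m_2 .
\end{align}
Then $\bm k_\perp^2+\mathcal A^2=2x\bar xL$ and $\mathcal A=m_1+x\delta$.
Substituting $m_i=k\cot\alpha_i$ also gives $k\delta/L=\tau$.
Differentiating $\bm u$, we find
\begin{equation}
\bar x^2|\nabla_\perp\bm u|^2=\frac{\bar x}{2xL}+\frac{(m_1/x+\delta)^2}{4L^2}.
\end{equation}
By Eq.~\eqref{eq:avg}, its average is
\begin{equation}
\frac{\eta_1M_0(L+m_1\delta)}{2kL^2}+\frac{\delta^2}{2L^2}=\frac{v_1\eta_1+\tau^2\zeta_1}{2k^2},
\end{equation}
where we used $E_1M_0(L+m_1\delta)=L^2-m_1^2\delta^2$.

No ordering of the masses has entered. For both sectors we therefore obtain
\begin{gather}
R_i=3\pi\int_0^\infty\dd k\left(P_i\chi^2+S_i\phi^2\right),\label{eq:master}\\
P_i=y_i^2h_i,\qquad S_i=v_i\eta_i+\tau^2\zeta_i .\nonumber
\end{gather}

We will use the following properties for $0<v<1$:
\begin{gather}
h=\sum_{n\ge0}\frac{v^{2n}}{2n+3},\qquad \frac13<h<\frac{\gamma^2}{3},\nonumber\\
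v\frac{\dd h}{\dd v}=\gamma^2-3h\ge\frac25v^2\gamma^2,\nonumber\\
\frac23v^2\le\zeta=v^2\left(1-\frac h{\gamma^2}\right)\le v^2 .
\label{eq:facts}
\end{gather}
They follow by comparing coefficients with $\gamma^2=\sum_nv^{2n}$.
Both $h$ and $\zeta$ increase with $v$. For $m_1<m_2$ we thus have $P_1>P_2$ and $S_1>S_2$, and hence $R_1>R_2>0$.

\subsection{EMFFs in nuclear medium}

Each meson radius is a multiple of
\begin{equation}
R^{(w)}=R_1+wR_2,
\end{equation}
with the weight $w$ given in Table~\ref{tab:w}.
We set $P=P_1+wP_2$ and $S=S_1+wS_2$.
From now on, $v$, $\gamma$, $\eta$, and $h$ without an index refer to constituent 1, and
\begin{equation}
t=\frac{v_2}{v_1}\in(0,1],\qquad y_1=\frac1{1+t},\qquad y_2=ty_1 .
\end{equation}

\begin{table}[b]
\caption{Charge radii written as $\ev{r_M^2}=e_1R^{(w)}$. The antimesons have the opposite sign of $e_1$.}
\label{tab:w}
\begin{ruledtabular}
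\begin{tabular}{cccccc}
 & $\pi^+$ & $K^+,B^+$ & $D^+$ & $K^0,B^0$ & $D^0$\\ \hline
$e_1$ & $2/3$ & $2/3$ & $1/3$ & $-1/3$ & $-2/3$\\
$w$ & $1/2$ & $1/2$ & $2$ & $-1$ & $-1$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsubsection{Vector potential}\label{sec:vector}

It is known that a constant vector potential is removed by a phase rotation of the quark field~\cite{Mineo,Detmold}.
If $q=e^{-iV_{q\omega}z^0}q_0$, with $z^0$ the time, then $q_0$ obeys Eq.~\eqref{eq:dirac} with $V_{q\omega}=0$.
The flavor-conserving binding interaction is unchanged, and so is the current, $\bar q\gamma^\mu q=\bar q_0\gamma^\mu q_0$.
The initial and final meson energies shift by the same constant, which leaves the momentum transfer unchanged.
The current matrix element between states of given kinetic momenta is thus independent of $V_{q\omega}$, and
\begin{equation}
F_i^*(Q^2;m_q^*,V_{q\omega})=F_i^*(Q^2;m_q^*,0).
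\label{eq:vector}
\end{equation}
Equations~\eqref{eq:ff} and \eqref{eq:master} therefore hold in the medium, with $x$ the fraction of the kinetic plus momentum.

This differs from Eq.~(59) of Ref.~\cite{AHT}, whose integrand contains a Jacobian $1\pm V_{q\omega}/P^{*+}$, with $P^{*+}$ then replaced by $M_0^*$.
That expression gives
\begin{equation}
F_i^*(0)=1\pm V_{q\omega}\ev{1/M_0^*},
\end{equation}
so the electric charge of the meson would depend on the density.
The same Jacobian also appears in the norm of the state, and it cancels once the state is normalized.

\subsubsection{Scalar potential}

We now show that, for every fixed $\phi$ and $0<m_1\le m_2$,
\begin{equation}
\boxed{\ \left|\frac{\partial R_2}{\partial m_1}\right|<-\frac{m_1}{m_2}\,\frac{\partial R_1}{\partial m_1}\ }
\label{eq:mass}
\end{equation}
Equivalently, $\partial R^{(w)}/\partial m_1<0$ for $|w|\le m_2/m_1$.
By linearity, it suffices to treat $w=\pm m_2/m_1=\pm\gamma/(t\gamma_2)$.

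Let a dot denote $v\,\partial/\partial v$ at fixed $v_2$.
At fixed $k$, the operator $-m_1\partial/\partial m_1$ is $\gamma^{-2}$ times this derivative. Hence
\begin{equation}
-m_1\frac{\partial R^{(w)}}{\partial m_1}=3\pi\int\frac{\dd k}{\gamma^2}\left(\dot P\chi^2+2P\dot\nu\chi\phi+\dot S\phi^2\right).
\label{eq:form1}
\end{equation}
We prove that the bracket is a positive definite form in $(\chi,\phi)$ at each $k>0$.
The derivatives needed are
\begin{gather}
\dot y_1=-\dot y_2=y_1y_2,\qquad \dot\nu=(2-t)v^2,\nonumber\\
\dot\eta=v\gamma^2,\qquad 2\dot\tau=(1+\tau^2)v\gamma .
\end{gather}

Define $C=\gamma h_2/\gamma_2$. By Eq.~\eqref{eq:facts}, $0<C\le\gamma\gamma_2/3\le\gamma^2/3$.
For the two signs of $w$,
\begin{equation}
P=y_1(y_1h\pm y_2C),\quad \dot P=y_1^2\left[\dot h+2y_2(h\mp C)\right].
\end{equation}
We have $h\mp C\ge h-\gamma^2/3=-\dot h/3$ and $1-2y_2/3\ge1-2t/3\ge(1-t/2)^2$.
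With $\dot h\ge2v^2\gamma^2/5$, this gives
\begin{equation}
\dot P\ge\tfrac1{10}\,y_1^2(2-t)^2v^2\gamma^2>0 .
\label{eq:b1}
\end{equation}
Since $y_2\le1/2$ and $h<\gamma^2/3$, we also have
\begin{equation}
P^2\le\frac{y_1^2}{4}\left(h+\frac{\gamma^2}{3}\right)^2\le y_1^2\gamma^2\left(\frac{\gamma^2}{36}+\frac h4\right).
\label{eq:b2}
\end{equation}

The last coefficient is
\begin{equation}
\dot S=v\eta+v^2\gamma^2+\tau^2\dot\zeta_1+2\tau\dot\tau(\zeta_1+w\zeta_2),
\end{equation}
in which only the term with $w$ can be negative.
From $\alpha_1<\pi/2$ we get $\tau\le\cos\alpha_2/(1+v_2)$ and $1+\tau^2\le2/(1+v_2)$.
Using $\zeta_2\le t^2v^2$, we find
\begin{align}
2\tau\dot\tau|w|\zeta_2&\le v^2\gamma^2\,v_2\cos\alpha_2\,\tau(1+\tau^2)\nonumber\\
&\le2v_2(1-v_2)\,v^2\gamma^2\le\tfrac12v^2\gamma^2 .
\end{align}
Therefore
\begin{equation}
\dot S\ge v^2\left(\frac{\gamma^2}{2}+\frac\eta v\right).
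\label{eq:b3}
\end{equation}

Equations~\eqref{eq:b1}, \eqref{eq:b2}, and \eqref{eq:b3} combine to give
\begin{equation}
\frac{\dot P\dot S-(P\dot\nu)^2}{y_1^2(2-t)^2v^4\gamma^2}\ge\frac{\gamma^2}{45}+\frac{\eta}{10v}-\frac h4 .
\end{equation}
The coefficient of $v^{2n}$ on the right is
\begin{equation}
\frac1{45}+\frac1{10(2n+1)}-\frac1{4(2n+3)} .
\end{equation}
It equals $7/180$ for $n=0$ and $1/180$ for $n=1$, and it exceeds $1/45-3/140>0$ for $n\ge2$.
The determinant is thus positive, which proves Eq.~\eqref{eq:mass}.

The constant $m_1/m_2$ cannot be lowered.
For a Gaussian with $\beta\to0$, Eq.~\eqref{eq:master} gives
\begin{equation}
\beta^2(R_1,R_2)\to\frac32\,\frac{(m_2^2,\,m_1^2)}{(m_1+m_2)^2},
\end{equation}
and the mass derivatives converge as well. Their ratio $\partial_{m_1}R_2/\partial_{m_1}R_1$ tends to $-m_1/m_2$.

\subsubsection{Width of the wave function}

In a nonrelativistic model, the radii simply scale as $\beta^{-2}$.
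Here the relativistic corrections also vary with $\beta$, and the neutral radii are differences, so the sign requires a proof.
We show that, for every profile in Eq.~\eqref{eq:family},
\begin{equation}
\boxed{\ \frac{\partial R^{(w)}}{\partial\beta}<0\quad\text{for}\quad-1\le w\le2\ }
\label{eq:width}
\end{equation}
The only exception is $w=-1$ with $m_1=m_2$, where $R^{(w)}$ vanishes identically.
By linearity, it suffices to treat $w=2$ and $w=-1$.

Dimensional analysis gives $-\beta\partial_\beta R_i=\mathcal DR_i$, where $\mathcal D=2+\theta$ and $\theta=m_1\partial_{m_1}+m_2\partial_{m_2}$. Thus
\begin{multline}
-\beta\frac{\partial R^{(w)}}{\partial\beta}=3\pi\int\dd k\,\big[(\mathcal DP)\chi^2\\
+2P(\theta\nu)\chi\phi+(\mathcal DS)\phi^2\big].
\label{eq:form2}
\end{multline}
We use $\theta v_i=-v_i/\gamma_i^2$, $\theta\eta_i=-v_i$, and $\theta\tau=-\tau\cos(\alpha_1+\alpha_2)$ to obtain
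\begin{align}
\mathcal DP_1&=y_1^2\left[G_1+2t(1-t)v^2h\right],\nonumber\\
\mathcal DP_2&=y_1^2t^2\left[G_2-2(1-t)v^2h_2\right],\nonumber\\
\mathcal DS_i&=\left(v_i^2-\frac{\tau^2}{\gamma_i^2}\right)H_i+2\tau^2\zeta_i\left[1-\cos(\alpha_1+\alpha_2)\right],\nonumber\\
-\frac{\theta\nu}{v^2}&=\frac{2(1-t+t^2)}{\gamma^2}+t(2t-1)(1-t^2)v^2 .
\label{eq:Dlist}
\end{align}
Here $G_i$ and $H_i$ are the values at $v_i$ of
\begin{align}
G&=(5-3v^2)h-1=\frac23+\sum_{n\ge2}\frac{4(n-1)v^{2n}}{(2n+1)(2n+3)},\nonumber\\
H&=(1+v^2)\frac\eta v-1=v^2\left[1+(1+v^2)h\right].
\end{align}

We first collect some bounds. The function $G$ is increasing, and
\begin{equation}
G\ge\tfrac23,\qquad G\ge\left(2-\tfrac65v^2\right)h,\qquad G\ge h .
\label{eq:G}
\end{equation}
The second bound follows term by term from $2h-G=\sum_{n\ge1}6v^{2n}/[(2n+1)(2n+3)]$.
The third follows from $G-h=\frac13-\frac15v^2-\frac1{35}v^4+\cdots$, where all omitted terms are positive.

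Since $H/v^2$ is increasing, and by Eq.~\eqref{eq:facts},
\begin{gather}
H_2\le t^2H_1,\qquad \frac{H_i}{\gamma_i^2}\le\frac43v_i^2\le2\zeta_i,\nonumber\\
Y\equiv\frac{3H_1}{4v^2}>1+\frac34v^2h .
\label{eq:H}
\end{gather}
The second form of $\tau$ in Eq.~\eqref{eq:defs} gives
\begin{equation}
\frac{\tau^2}{\gamma^2}\le\tau^2\cos\alpha_1\cos\alpha_2\le\frac14(1-t)^2v^2 .
\label{eq:tau}
\end{equation}
Finally, the last line of Eq.~\eqref{eq:Dlist} gives
\begin{equation}
y_1|\theta\nu|\le v^2N,\qquad N=\frac{2(1-v^2)}{1+t}+t(1-t)v^2 .
\end{equation}
The form in Eq.~\eqref{eq:form2} is therefore positive definite if $\mathcal DP>0$ and
\begin{equation}
\frac{\mathcal DP}{y_1^2}\,\frac{\mathcal DS}{v^4}>X^2,\qquad X=N\,(h+wt^2h_2).
\label{eq:crit}
\end{equation}

\textit{Case $w=2$.}
By Eq.~\eqref{eq:G}, $G_1\ge Nh$ and
\begin{align}
G_2-2(1-t)v^2h_2&\ge\left[2(1-v^2)+t\left(2-\tfrac65t\right)v^2\right]h_2\nonumber\\
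&\ge Nh_2 .
\end{align}
Hence $\mathcal DP/y_1^2\ge X>0$.

Next, $2\zeta_i\ge H_i/\gamma_i^2$ and $\cos(\alpha_1+\alpha_2)\le\cos\alpha_1\cos\alpha_2$.
With Eq.~\eqref{eq:tau}, these imply $\mathcal DS_i\ge H_i[v_i^2-(1-t)^2v^2/4]$, and so
\begin{equation}
\mathcal DS\ge v^2H_1\left[1-\tfrac14(1-t)^2(1+2t^2)\right]\ge v^4Y .
\end{equation}
The last step uses $1+2t^2\le(1+t)^2$.

Since $(1+2t^2)/(1+t)\le3/2$ and $(1+2t^2)t(1-t)\le3/4$,
\begin{equation}
X\le(1+2t^2)Nh\le\frac{3h}{\gamma^2}+\frac34v^2h<Y .
\end{equation}
The product in Eq.~\eqref{eq:crit} is thus at least $XY>X^2$.

\textit{Case $w=-1$, with $t<1$.}
Equation~\eqref{eq:Dlist} gives
\begin{equation}
\mathcal DP/y_1^2\ge G_1-t^2G_2\ge(1-t^2)G_1 .
\end{equation}
We use $\zeta_1\ge\zeta_2$ and Eq.~\eqref{eq:tau}, and drop the positive term $\tau^2H_2/\gamma_2^2$, to find
\begin{equation}
\mathcal DS\ge v^2H_1\left[1-t^4-\tfrac14(1-t)^2\right]\ge(1-t^2)v^4Y .
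\end{equation}

To bound $X$, we expand
\begin{equation}
h-t^2h_2=\sum_{n\ge0}\frac{1-t^{2n+2}}{2n+3}\,v^{2n}.
\end{equation}
Here $1-t^{2n+2}\le(1-t^2)(1+nt^2)$, and
\begin{equation}
\frac{2(1+nt^2)}{1+t}\le2+n\le\frac23(2n+3).
\end{equation}
The first term of $N$ therefore contributes at most $\frac23(1-t^2)$ to $X$.
The second contributes at most $\frac12(1-t^2)v^2h$. Thus
\begin{equation}
0<X\le(1-t^2)U,\qquad U=\tfrac23+\tfrac12v^2h .
\end{equation}
Equation~\eqref{eq:G} gives $U\le\frac32G_1$, and Eq.~\eqref{eq:H} gives $U<\frac23Y$.
Hence $U^2<G_1Y$ and Eq.~\eqref{eq:crit} holds.
This completes the proof of Eq.~\eqref{eq:width}.

%================================================================
\section{Results}\label{sec:res}
%================================================================

We first determine how the width changes in the medium. We then discuss the individual mesons and state the general result for the charge radii.

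\subsection{Model parameters}\label{sec:par}

The free-space width minimizes Eq.~\eqref{eq:var}, so consistency suggests minimizing it again with $m_q^*$.
Let $\beta$ and $\beta'$ be minimizers at densities $\rho<\rho'$, where the light-quark masses are $m>m'$.
The difference $\mathcal E_\rho-\mathcal E_{\rho'}$ at a trial width $\tilde\beta$ is
\begin{equation}
\int\dd^3p\,\frac{(m^2-m'^2)\,\hat\phi(p)^2}{\sqrt{m^2+\tilde\beta^2p^2}+\sqrt{m'^2+\tilde\beta^2p^2}},
\end{equation}
or twice this for the pion. It is strictly decreasing in $\tilde\beta$.
On the other hand, minimality gives
\begin{equation}
\mathcal E_\rho(\beta)-\mathcal E_{\rho'}(\beta)\le\mathcal E_\rho(\beta')-\mathcal E_{\rho'}(\beta').
\end{equation}
Hence $\beta'\le\beta$: the variational width $\beta^*$ never increases with density.
This is the standard exchange argument for parametric minimization~\cite{Topkis}.

The conclusion also holds if $b$ or $\alpha_s$ decreases in the medium, as considered for $\alpha_s$ in Ref.~\cite{AHT23}.
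The extra terms in the difference are then positive multiples of $1/\tilde\beta$ and $-\tilde\beta$, which are again decreasing.

For the numerical illustrations, we take the values used in Refs.~\cite{AHT,ChoiJi}. In GeV, they are $m_q=0.22$, $m_s=0.45$, $m_c=1.8$, $m_b=5.2$, $\beta_{q\bar q}=0.3659$, and $\beta_{q\bar s}=0.3886$. The string tension is $b=0.18$ GeV$^2$.

\subsection{In-medium pion EMFFs}

\subsubsection{Low momentum transfer}

For $m_1=m_2=m$, we have $y_i=1/2$, $\tau=0$, and $\nu=v^2$.
We integrate the $\phi\phi'$ term of Eq.~\eqref{eq:master} by parts, using $(kv^2h)'=(E\eta-k)'=v\eta$. This gives
\begin{equation}
\ev{r_\pi^2}=3\pi\int_0^\infty\dd k\left[k^2h\,\phi'^2+\frac{3v\eta-v^2}{4}\,\phi^2\right].
\end{equation}
For the Gaussian, in units where $\beta=1$, it becomes
\begin{equation}
\frac3{\sqrt\pi}\int_0^\infty\dd k\,e^{-k^2}\left[kE^3\eta-k^2E^2+\frac34v\eta-\frac14v^2\right].
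\label{eq:gauss}
\end{equation}

Let $z=m^2/\beta^2$ and $\Gamma(0,z)=\int_z^\infty\dd y\,e^{-y}/y$. Then
\begin{equation}
I(\lambda)\equiv\int_m^\infty\dd E\,\eta\,e^{-\lambda E^2}=\frac14\sqrt{\frac\pi\lambda}\;\Gamma(0,\lambda z),
\end{equation}
because the two sides have the same $m$ derivative and vanish as $m\to\infty$.
The integrals of $kE^3\eta$ and $v\eta$ in Eq.~\eqref{eq:gauss} are $e^zI''(1)$ and $e^zI(1)$.
In units of $\sqrt\pi/4$, the four integrals are
\begin{align}
kE^3\eta&:\quad \tfrac34e^z\Gamma(0,z)+2+z,\nonumber\\
k^2E^2&:\quad \tfrac32+z,\nonumber\\
v\eta&:\quad e^z\Gamma(0,z),\nonumber\\
v^2&:\quad 2-2\sqrt{\pi z}\,e^z\,\mathrm{erfc}\sqrt z .
\end{align}
The polynomial terms cancel, and we obtain
\begin{equation}
\ev{r_\pi^2}=\frac{3e^z}{8\beta^2}\left[3\,\Gamma(0,z)+\sqrt{\pi z}\;\mathrm{erfc}\sqrt z\right].
\label{eq:closed}
\end{equation}
For $z\to\infty$, this tends to the nonrelativistic value $3/(8\beta^2)$.
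In free space, $z=0.3615$, $\Gamma(0,z)=0.7715$, and $\mathrm{erfc}\sqrt z=0.3952$.
The result is $0.428$ fm$^2$, which agrees with the numerical integration of Ref.~\cite{AHT}.

For the Gaussian pion, the condition $\partial\mathcal E/\partial\beta=0$ reads
\begin{equation}
\beta^2\left[2T(z)-\tfrac43\alpha_s\right]=b,
\label{eq:gap}
\end{equation}
where
\begin{align}
T(z)&=2\int_0^\infty\frac{p^4e^{-p^2}\,\dd p}{\sqrt{p^2+z}}\nonumber\\
&=\frac z2e^{z/2}\left[(1-z)K_1(z/2)+zK_0(z/2)\right]
\end{align}
and $K_{0,1}$ are modified Bessel functions.
The free-space width corresponds to $\alpha_s=0.3125$, consistent with the value $0.313$ of Ref.~\cite{ChoiJi}.

Table~\ref{tab:pion} shows the solution of Eqs.~\eqref{eq:closed} and \eqref{eq:gap} with $b$ and $\alpha_s$ held fixed.
To use the same medium input as Ref.~\cite{AHT}, we infer $m_q^*$ by inverting Eq.~\eqref{eq:closed} at the radii tabulated there.
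The results agree with the QMC masses $0.14$ and $0.08$ GeV quoted in Ref.~\cite{Ridwan} for $\rho/\rho_0=0.5$ and $1$.
At $\rho_0$, the width falls by only 6\%. The medium shift of $\ev{r_\pi^2}$ nevertheless rises by 18\%, from $0.469$ to $0.555$ fm$^2$.

\begin{table}[t]
\caption{Gaussian pion with a fixed width~\cite{AHT} and with the variational width $\beta^*$. Masses and widths are in MeV, and $\ev{r_\pi^2}$ is in fm$^2$.}
\label{tab:pion}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\rho/\rho_0$ & $m_q^*$ & $\beta^*$ & Fixed & Variational\\ \hline
0.0 & 220 & 366 & 0.428 & 0.428\\
0.5 & 143 & 352 & 0.602 & 0.632\\
1.0 & 80 & 342 & 0.897 & 0.983\\
1.5 & 28 & 338 & 1.523 & 1.73
\end{tabular}
\end{ruledtabular}
\end{table}

\subsubsection{High momentum transfer}

The suppression of the EMFF does not extend to all $Q^2$.
To see this, we use a double integral over invariant masses.
Such representations and their Gaussian asymptotics are known~\cite{Melikhov,KT,KRT}, and we include the short derivation for the present model.

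Let $s$ and $s'$ be the initial and final $M_0^2$ in Eq.~\eqref{eq:ff}, and define
\begin{gather}
\Sigma=s+s'+Q^2,\qquad \Lambda=\Sigma^2-4ss'\ge Q^4,\nonumber\\
W=-\Lambda x^2+2Q^2\Sigma x-Q^4-4m^2Q^2 .
\end{gather}
Then $\dd^2\bm k_\perp=x^2\bar x\,\dd s\,\dd s'/\sqrt W$ on $W>0$, and the spin overlap is $(x\Sigma-Q^2)/(2x\sqrt{ss'})$.
The roots of $W$ are real when $ss'Q^2\ge m^2\Lambda$, and they then lie in $(0,1)$.
Integrating over $x$ between them gives
\begin{multline}
F_\pi=\frac{\pi Q^2}{2}\int\dd s\,\dd s'\,\frac{(ss')^{3/4}}{\Lambda^{3/2}}\,\phi(k)\phi(k')\\
\times\Theta(ss'Q^2-m^2\Lambda),
\end{multline}
with $k^2=s/4-m^2$ and $k'^2=s'/4-m^2$.

For the Gaussian, the integrand is positive and contains the factor $e^{-(s+s')/8\beta^2}$.
The step function enforces $s+s'\ge2\sqrt{ss'}\ge2mQ$.
For $Q\ge m$, it also admits the whole square $s,s'\in[mQ+5m^2,\,mQ+6m^2]$.
These two facts bound $F_\pi$ above and below by $e^{-mQ/4\beta^2}$ times powers of $Q$. Therefore
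\begin{equation}
\lim_{Q\to\infty}\frac1Q\ln\frac{F_\pi^*(Q^2)}{F_\pi(Q^2)}=\frac14\left(\frac{m_q}{\beta^2}-\frac{m_q^*}{\beta^{*2}}\right).
\end{equation}
The right side is positive for a fixed width, and for every in-medium row of Table~\ref{tab:pion}.
The in-medium EMFF thus starts below the free one and must later cross it.
The approach of the curves seen in Ref.~\cite{AHT} below 6 GeV$^2$ does not mean that their ratio tends to one.
This statement concerns the soft overlap, since the model has no hard gluon exchange.

\subsection{In-medium kaon, $D$, and $B$ meson EMFFs}

As a check of Eq.~\eqref{eq:master} for unequal masses, we summed it for the free Gaussian kaon by the trapezoidal rule with step $0.4\beta$.
This gives $R_1=0.444$ fm$^2$ and $R_2=0.192$ fm$^2$.
Hence $\ev{r^2_{K^+}}=0.360$ fm$^2$ and $\ev{r^2_{K^0}}=-0.084$ fm$^2$, as in Ref.~\cite{AHT}.

By Eq.~\eqref{eq:vector}, $F^*_{K^-}(Q^2)=-F^*_{K^+}(Q^2)$ at every density, and likewise for the $D$ and $B$ mesons.
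The meson--antimeson splitting of the radii in Fig.~9 of Ref.~\cite{AHT} is therefore absent in uniform mean fields.
The charge-averaged radii in Table~IV of that work are not affected by this correction.

For any fixed wave function, we can integrate Eq.~\eqref{eq:mass} from $m_q^*$ to $m_q$. The medium shifts $\Delta R_i=R_i^*-R_i$ then satisfy
\begin{equation}
|\Delta R_2|<\frac{m_q}{m_Q}\,\Delta R_1 .
\end{equation}
The heavy-sector shift is thus below 49\%, 13\%, and 4.3\% of the light-sector shift for the $K$, $D$, and $B$ mesons, respectively.
For the $B$ mesons, this implies
\begin{equation}
0.46<-\frac{\Delta\ev{r^2_{B^0}}}{\Delta\ev{r^2_{B^+}}}<0.54
\end{equation}
for every profile. The Gaussian values of Ref.~\cite{AHT} give $0.50$ at $\rho_0$.

\subsection{In-medium charge radius}

We can now state the main result.
Take any profile $\hat\phi$ and any quark masses with $m_q<m_s,m_b$ and $2m_q\le m_c$.
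Let the width be either fixed or variational.
Then, for $\rho<\rho'$ with $m_q^*(\rho')>0$,
\begin{equation}
\boxed{\ |\ev{r_M^2}|_{\rho}<|\ev{r_M^2}|_{\rho'}\ }
\label{eq:main}
\end{equation}
for $M=\pi^\pm$, $K^\pm$, $K^0$, $D^\pm$, $D^0$, $B^\pm$, and $B^0$.

To prove it, we pass from $\rho$ to $\rho'$ in two steps.
First, we lower $m_q^*$ at fixed width.
For the $K$, $D$, and $B$ mesons, $R^{(w)}$ is positive and the weights in Table~\ref{tab:w} obey $|w|\le m_2/m_1$. Equation~\eqref{eq:mass} then shows that $R^{(w)}$ strictly increases.
For the pion, both masses change. The symmetry $R_1(m_1,m_2)=R_2(m_2,m_1)$ gives
\begin{equation}
\frac{\dd\ev{r_\pi^2}}{\dd m}=\left.\frac{\partial(R_1+R_2)}{\partial m_1}\right|_{m_1=m_2=m}<0,
\end{equation}
again by Eq.~\eqref{eq:mass}.
Second, we move the width to its value at $\rho'$.
By Sec.~\ref{sec:par} the width does not increase, so by Eq.~\eqref{eq:width} the radius does not decrease. This proves Eq.~\eqref{eq:main}.

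The second step also shows that, for a common free-space width,
\begin{equation}
|\ev{r_M^2}|_{\rm variational}\ge|\ev{r_M^2}|_{\rm fixed}.
\end{equation}
Every in-medium entry in Table~IV of Ref.~\cite{AHT} is thus a lower bound on its variational counterpart.
Moreover, $F_M^*(0)$ does not depend on the density. For sufficiently small $Q^2>0$, the medium therefore lowers $|F_M|$ for the charged mesons and raises it for the neutral ones.

If the shape of $\phi$ also changes with density, we do not claim monotonicity, but a lower bound remains.
Keeping only the term $v\eta$ in Eq.~\eqref{eq:master} gives $R_1\ge\frac34\ev{\eta/(kE_1)}$. The function
\begin{equation}
\frac{\eta}{kE_1}=\int_0^1\frac{\dd y}{m_1^2+(1-y^2)k^2}
\end{equation}
is convex and decreasing in $k^2$.
For any in-medium wave function with $\ev{k^2}\le\kappa^2$, Jensen's inequality yields
\begin{equation}
R_1\ge\frac{3\,\mathrm{arsinh}(\kappa/m_q^*)}{4\kappa\sqrt{\kappa^2+m_q^{*2}}} .
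\label{eq:lower}
\end{equation}
The same bound, reduced by $3/(4m_2^2)$, holds for $R_1-R_2$. This follows from $P_1\ge P_2$, $\zeta_1\ge\zeta_2$, and $\eta_2/(kE_2)\le m_2^{-2}$.
All seven radii therefore diverge at least logarithmically as $m_q^*\to0$, under any rearrangement that keeps $\ev{k^2}$ bounded.

For the Gaussian pion, Eq.~\eqref{eq:closed} gives the precise behavior,
\begin{equation}
\ev{r_\pi^2}=\frac{9}{4\beta^{*2}}\left[\ln\frac{\beta^*}{|m_q^*|}-\frac{\gamma_E}{2}+O\!\left(\frac{|m_q^*|}{\beta^*}\right)\right],
\end{equation}
where $\gamma_E$ is Euler's constant.
The pion overlap and Eq.~\eqref{eq:var} depend only on $m_q^{*2}$.
If the QMC mass is continued through zero, the pion radius therefore decreases again, for every profile.
This suggests why a turnover appears with the QMC input of Ref.~\cite{Yabusaki} but not in the NJL study of Ref.~\cite{Gifari}, although those works use different vertices.
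We regard the divergence as a limit on the validity of the valence description.

%================================================================
\section{Summary}\label{sec:sum}
%================================================================

We have expressed the quark-sector charge radii of the LFQM as one-dimensional quadratic forms in the radial wave function.
From these forms, we proved that the absolute radii of $\pi^\pm$ and of the charged and neutral $K$, $D$, and $B$ mesons grow with nuclear density while the light-quark mass decreases and stays positive.
The result holds for every radial profile, with a fixed or a variational width. It extends the numerical finding of Ref.~\cite{AHT}, whose tabulated radii become lower bounds.

At fixed wave function, the heavy-quark response is suppressed by at least the factor $m_q^*/m_Q$, which is optimal.
For the Gaussian pion, the radius has a closed form, and relaxing the width enlarges its medium shift by 18\% at saturation density.
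A uniform vector potential has no effect on the EMFFs, and the suppression of the Gaussian pion EMFF reverses at large $Q^2$.

These statements apply to the valence LFQM with pointlike constituents in uniform mean fields.
Monotonicity has not been proved when the profile changes shape, or when a mass-dependent hyperfine term is included in the minimization. In those cases Eq.~\eqref{eq:lower} still applies.
Meson clouds, two-body currents, and meson--nucleon correlations lie outside the model, and a physical difference between the $K^+$ and $K^-$ radii would have to come from such effects.

\end{document}
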